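\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\N{\mathcal N}
\newcommand\dto{\stackrel{d}{\longrightarrow}}
\newcommand\one{\mathbf 1}

\title{An elementary proof of the normal limit law for two-protected nodes
in ternary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmgren and Janson proved a central limit theorem, with explicit constants,
for the number of two-protected nodes in a random ternary search tree. Their
proof uses a P\'olya urn with 19 types and a matrix integral evaluated by
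computer. We derive the same theorem directly from the split at the root.
A bounded-error estimate for the mean and the variance reduces normality to a
short induction. Two integrations by parts then express the limiting variance
as a sum of nine rational terms and a correction, which can be evaluated by
hand.
\end{abstract}

\section{Introduction}\label{intro}

Protected nodes have been counted in many models of random trees, see for
example \cite{CheonShapiro,DevroyeJanson,HIJ,HJ,MahmoudWard}. Here
\emph{protected}, or \emph{two-protected}, means that the distance from the
node down to each leaf of its subtree is at least two.

The purpose of this paper is to give a simple proof of the following theorem
of Holmgren and Janson \cite[Theorem 1.1]{HJ}. The random tree is defined in
Section~\ref{trees}. The symbols $\dto$ and $\N(0,\sigma^2)$ stand for
convergence in distribution and the centred normal law with variance
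$\sigma^2$.

\begin{thm}\label{main}
The number $Z_n$ of protected nodes in the random ternary search tree on $n$
keys satisfies, as $n\to\infty$,
\[
\frac{Z_n-\frac{57}{700}n}{\sqrt n}\dto
\N\left(0,\frac{1692302314867}{43692253605000}\right).
\]
\end{thm}

\begin{rem}
We prove that the moment generating functions converge, so all moments
converge too. Moment convergence was conjectured in \cite{HJ}, and was later
obtained from the theory of balanced urns \cite{JansonMean,JansonPouyanne};
see \cite{HJS}.
\end{rem}

The proof in \cite{HJ} applies Janson's limit theorem for generalised P\'olya
urns \cite{Janson} to an urn with 19 types. The variance comes from a computer
evaluation of an integral involving the exponential of a non-diagonalisable
$19\times19$ matrix. Holmgren, Janson and \v{S}ileikis \cite{HJS} extended the
normal limit law to $m$-ary search trees with $m\le26$, again by urns. The
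constant $57/700$ can also be found by branching processes \cite{HJsurvey}.

We work instead with a recurrence, as Mahmoud and Pittel \cite{MahmoudPittel}
and Chern and Hwang \cite{ChernHwang} did for the total number of nodes, and
Mahmoud and Ward \cite{MahmoudWard} for protected nodes in binary search
trees. The closest general result is that of Fill and Kapur
\cite[Theorem 5.1]{FillKapur}. They treat small tolls that depend only on the
number of keys, prove normality by the method of moments, and express the
variance as an infinite series. Another general route from two moments to
normality is the contraction method of Neininger and R\"uschendorf \cite{NR}.

Our proof of normality (Section~\ref{normal}) uses an idea of Pittel
\cite{Pittel}: if the mean and the variance are nearly linear, then the normal
laws with the same two moments nearly satisfy the recurrence. For ternary
trees both moments are linear up to a \emph{bounded} error, and this makes the
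argument very short. The main new step is the evaluation of the variance
(Section~\ref{constants}), for which we do not have to solve any recurrence or
differential equation. Section~\ref{one} tests the calculation on a smaller
example, and the appendix records the arithmetic.

The only limit theorem that we quote is the classical continuity theorem
\cite{Curtiss}: if $\E e^{sX_n}\to e^{\sigma^2s^2/2}$ for every real $s$, then
$X_n\dto\N(0,\sigma^2)$.

\subsection{Protected nodes in ternary search trees described by a recurrence}

\subsubsection{Ternary search trees}\label{trees}

A ternary search tree is built from a sequence of $n$ distinct numbers, called
keys. It is empty if $n=0$, and it is a single node if $n=1$. If $n\ge2$, the
root stores the first two keys. The other keys form three subsequences: those
below, between and above the two stored keys. From these the three subtrees of
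the root are built in the same way. A leaf is a node with no non-empty
subtree; thus the root is a leaf exactly when $n\in\{1,2\}$.

In the random tree, the keys are a uniformly random permutation of
$\{1,\dots,n\}$. For $n\ge2$ the root then holds a uniformly random pair of
keys. Hence the numbers $(I,J,K)$ of keys in the three subtrees are uniformly
distributed over the $\binom n2$ triples of non-negative integers with sum
$n-2$. Given $(I,J,K)$, the three subsequences are in independent uniformly
random orders, so the subtrees are independent random ternary search trees.

\subsubsection{Protected nodes and the split at the root}

The root is protected if and only if its subtrees are not all empty and none
of them has one or two keys. The indicator of this event is
\begin{equation}\label{toll}
f=f(I,J,K):=\one\bigl\{I,J,K\notin\{1,2\}\bigr\}-\one\{I=J=K=0\}.
\end{equation}
Consequently
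\begin{equation}\label{rec}
Z_0=Z_1=0,\qquad
Z_n\stackrel{d}{=}Z^{(1)}_I+Z^{(2)}_J+Z^{(3)}_K+f(I,J,K)\quad(n\ge2),
\end{equation}
where $Z^{(r)}_j$ is distributed as $Z_j$, and these variables are independent
of each other and of $(I,J,K)$. The term $f$ is called the \emph{toll}.

\subsubsection{The split and geometric variables}\label{geometric}

It is convenient to realise the splits for all $n$ on one probability space.
Let $W$ be uniform on $(0,1)$. Given $W=w$, let $I,J,K$ be independent, each
taking the value $j\ge0$ with probability $wz^j$. Throughout, we write
\[
z:=1-w,\qquad N:=I+J+K+2,\qquad \E_n:=\E(\,\cdot\mid N=n).
\]
(This is an elementary form of the description of fringe trees in
\cite{HJsurvey} by a branching process stopped at an exponential time.)
Given $W$, all triples with the same sum are equally likely. Thus, given
$N=n$, the triple $(I,J,K)$ is independent of $W$ and has the uniform
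distribution in \eqref{rec}. The Beta integral
\begin{equation}\label{beta}
\int_0^1w^iz^j\,dw=\frac{i!\,j!}{(i+j+1)!}
\end{equation}
gives
\begin{equation}\label{laws}
\begin{aligned}
\P(I=n)&=\frac1{(n+1)(n+2)} &&(n\ge0),\\
\P(N=n)&=\binom n2\int_0^1w^3z^{n-2}\,dw=\frac3{(n+1)(n+2)} &&(n\ge2).
\end{aligned}
\end{equation}
Note also that
\begin{equation}\label{gaps}
(I+1)+(J+1)+(K+1)=N+1.
\end{equation}

\section{Bounded tolls in ternary search trees and normality}\label{normal}

In this section we use only that $f$ is bounded. We begin with a bounded-error
version, for ternary trees, of the transfer theorems in
\cite{ChernHwang,FillKapur}.

\begin{lemma}\label{transfer}
Let $g=g(I,J,K)$ be bounded. Suppose that $x_0=x_1=0$ and
$x_n=\E_n(x_I+x_J+x_K+g)$ for $n\ge2$. Then
\[
x_n=\kappa(n+1)+O(1),\qquad\text{where }\kappa:=\tfrac25\E g.
\]
\end{lemma}

\begin{proof}
Put $b_0=b_1=0$, $b_n=\E_ng$ for $n\ge2$, and $y_n=x_n-b_n$. For $0\le j<n$,
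exactly $n-1-j$ of the triples with sum $n-2$ have $I=j$. By symmetry,
\[
n(n-1)y_n=6\sum_{j<n}(n-1-j)x_j\qquad(n\ge0).
\]
Taking second differences in $n$, we get
\[
(n+2)(n+1)y_{n+2}-2(n+1)n\,y_{n+1}+n(n-1)y_n=6y_n+6b_n.
\]
With $c_n:=(n+1)y_{n+1}-(n-3)y_n$, this reads
$(n+1)c_{n+1}-(n+2)c_n=6b_n$. Since $c_0=0$, telescoping and \eqref{laws} give
\[
\frac{c_n}{n+1}=\sum_{j<n}\frac{6b_j}{(j+1)(j+2)}
=2\E g+O\Bigl(\frac1{n+1}\Bigr).
\]
Hence $r_n:=y_n-\kappa(n+1)$ satisfies
\[
(n+1)r_{n+1}-(n-3)r_n=c_n-5\kappa(n+1)=O(1).
\]
Choose $R\ge|r_3|$ such that this quantity is always at most $4R$ in absolute
value. Then $|r_n|\le R$ for all $n\ge3$, by induction. Since $b_n$ is
bounded, the lemma follows.
\end{proof}

By \eqref{rec} and Lemma~\ref{transfer}, the sequence
\begin{equation}\label{mean}
a_n:=\E Z_n-\mu(n+1),\qquad\text{where }\mu:=\tfrac25\E f,
\end{equation}
is bounded. So is, therefore, the random variable
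\begin{equation}\label{D}
D:=f+a_I+a_J+a_K-a_N.
\end{equation}
By \eqref{gaps}, on $\{N=n\}$ it equals the conditional mean of $Z_n-\E Z_n$
given the split at the root. In particular, $\E_nD=0$.

\begin{thm}\label{clt}
Suppose that \eqref{rec} holds with a bounded toll $f$. Then
\[
\frac{Z_n-\mu n}{\sqrt n}\dto\N(0,\sigma^2),
\qquad\text{where }\sigma^2:=\tfrac25\E D^2.
\]
\end{thm}

\begin{proof}
Let $v_n=\Var Z_n$. By the law of total variance,
$v_n=\E_n(v_I+v_J+v_K+D^2)$ for $n\ge2$, so a second use of
Lemma~\ref{transfer} gives $v_n=\sigma^2(n+1)+O(1)$. By \eqref{gaps}, the
variable $V:=v_I+v_J+v_K-v_N$ is then bounded. Moreover, $\E_nD=0$ and
$\E_n(D^2+V)=0$. Taylor's formula thus yields a constant $C$ such that
\begin{equation}\label{taylor}
\bigl|\log\E_n\exp\bigl(tD+\tfrac12t^2V\bigr)\bigr|\le C|t|^3
\qquad(n\ge2,\ -1\le t\le1).
\end{equation}
Define $\psi_n(t):=\log\E e^{t(Z_n-\E Z_n)}-\frac12v_nt^2$. Then
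$\psi_0=\psi_1=0$, and \eqref{rec} becomes
\[
e^{\psi_n(t)}
=\E_n\exp\bigl(tD+\tfrac12t^2V+\psi_I(t)+\psi_J(t)+\psi_K(t)\bigr).
\]
Since $I+J+K=n-2$ here, \eqref{taylor} and induction give
$|\psi_n(t)|\le Cn|t|^3$ for $|t|\le1$. Thus $\psi_n(s/\sqrt n)\to0$ for every
real $s$. As $v_n/n\to\sigma^2$ and $\E Z_n=\mu n+O(1)$, we conclude that
$\E e^{s(Z_n-\mu n)/\sqrt n}\to e^{\sigma^2s^2/2}$.
\end{proof}

\section{Protected nodes in ternary search trees and Beta integrals}
\label{constants}

To prove Theorem~\ref{main}, it remains to find $\mu$ and $\sigma^2$ for the
toll \eqref{toll}. All integrals below are over $0<w<1$, and primes denote
derivatives in $w$. Let
\begin{align*}
h(w)&:=\P(I\notin\{1,2\}\mid W=w)=w+z^3,\\
p(w)&:=\E(f\mid W=w)=h^3-w^3=3w^2z^3+3wz^6+z^9.
\end{align*}
By \eqref{beta},
\begin{equation}\label{Pk}
P_k:=\int w^kp
=\frac{3\cdot3!\,(k+2)!}{(k+6)!}+\frac{3\cdot6!\,(k+1)!}{(k+8)!}
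+\frac{9!\,k!}{(k+10)!}.
\end{equation}
In particular,
\begin{equation}\label{mu}
\mu=\frac25P_0=\frac25\Bigl(\frac1{20}+\frac3{56}+\frac1{10}\Bigr)
=\frac{57}{700}.
\end{equation}

The variance involves the whole sequence $(a_n)$, through the function
\[
\alpha(w):=\E(a_I\mid W=w)=w\sum_{n\ge0}a_nz^n.
\]
The integrals that we need can be found without determining $\alpha$.

\begin{lemma}\label{parts}
We have
\begin{align}
\int w^k\alpha&=\frac{2P_k}{k(k+5)}-\frac\mu k\qquad(k\ge1),\label{linear}\\
\int\alpha^2&=-\mu^2-\int\bigl(p+\tfrac29wp'\bigr)\alpha.\label{square}
\end{align}
\end{lemma}

\begin{proof}
Let $\beta:=w\alpha'=\alpha-w^2\sum_{n\ge1}na_nz^{n-1}$. Since $(a_n)$ is
bounded, $\alpha$ and $\beta$ are smooth and bounded on $(0,1]$. From
$a_0=-\mu$ and $a_1=-2\mu$ we get $\alpha(1)=-\mu$ and $\beta(1)=\mu$. Also,
$p(1)=0$.

By Section~\ref{geometric}, $\E(D\mid N,W)=\E(D\mid N)=0$. Conditioning
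\eqref{D} on $W=w$ therefore gives
\[
p+3\alpha=\sum_{n\ge2}\binom n2w^3z^{n-2}a_n=\tfrac12w^3(\alpha/w)'',
\]
which is equivalent to $w\beta'=3\beta+4\alpha+2p$. Using this and
$w\alpha'=\beta$, we find
\begin{align*}
\bigl(w^{k+1}(\beta-(k+4)\alpha)\bigr)'&=2w^kp-k(k+5)w^k\alpha,\\
\bigl(w(\beta^2-7\alpha\beta+10\alpha^2-4p\alpha)\bigr)'
&=-18\alpha^2-(18p+4wp')\alpha.
\end{align*}
(The coefficients on the left are chosen so that $\beta$ cancels.) The two
differentiated functions tend to $0$ as $w\to0$, and at $w=1$ they equal
$(k+5)\mu$ and $18\mu^2$, respectively. Integration gives \eqref{linear} and
\eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\E(D\mid N)=0$ and $f^2=f$, symmetry gives
\begin{equation}\label{expand}
\begin{split}
\E D^2&=\E(f+a_I+a_J+a_K)^2-\E a_N^2\\
&=\E f+6\E(fa_I)+6\E(a_Ia_J)+\bigl(3\E a_I^2-\E a_N^2\bigr).
\end{split}
\end{equation}
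Here $\E f=\frac52\mu$, and $\E(a_Ia_J)=\int\alpha^2$ by conditional
independence. In the last bracket, all terms with $n\ge2$ cancel by
\eqref{laws}, leaving $\frac32a_0^2+\frac12a_1^2=\frac72\mu^2$. Finally,
$Z_n=0$ and thus $a_n=-(n+1)\mu$ for $n\le2$, so \eqref{toll} gives
\begin{align*}
\E(fa_I)&=\int\bigl(h^2(\alpha-a_1wz-a_2wz^2)-a_0w^3\bigr)\\
&=\int h^2\alpha+\mu\int\bigl(h^2w(2z+3z^2)+w^3\bigr)
=\int h^2\alpha+\frac{337}{630}\mu;
\end{align*}
see \eqref{small} for the last integral. We insert these values in
\eqref{expand} and remove $\int\alpha^2$ by \eqref{square}. The result is
\begin{equation}\label{ED2}
\E D^2=\Bigl(\frac52+6\cdot\frac{337}{630}\Bigr)\mu-\frac52\mu^2
+2\int q\alpha,
\qquad q:=3h^2-3p-\tfrac23wp'.
\end{equation}
The polynomial $q$ equals $\sum_{k=1}^9q_kw^k$, with
\[
(q_1,\dots,q_9)=(10,\,-61,\,198,\,-386,\,514,\,-459,\,253,\,-75,\,9),
\]
and $\sum_kq_k/k=859/280$. Applying \eqref{linear} to each term of $q$ and
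multiplying by $\frac25$, we arrive at
\begin{equation}\label{final}
\sigma^2=\frac85\sum_{k=1}^9\frac{q_kP_k}{k(k+5)}-\mu^2-\frac{179}{1050}\mu
=\frac{1692302314867}{43692253605000}.
\end{equation}
The last equality is the substitution of \eqref{Pk} and \eqref{mu}; the nine
terms are listed in the appendix. Theorem~\ref{clt} now completes the proof.
\end{proof}

\section{One-protected nodes in ternary search trees}\label{one}

As a check, consider the one-protected nodes, that is, the nodes that are not
leaves. Their number satisfies \eqref{rec} with $f=1-\one\{I=J=K=0\}$.
Section~\ref{constants} applies with $h=1$ and $p=1-w^3$, so that
$\mu=\frac3{10}$, $q=5w^3$ and $P_3=\frac3{28}$. The constant
$\frac{337}{630}$ in \eqref{ED2} is replaced by $\int w^3=\frac14$. Hence the
limit is normal with variance
\[
\frac25\Bigl(4\mu-\frac52\mu^2+10\Bigl(\frac{P_3}{12}-\frac\mu3\Bigr)\Bigr)
=\frac9{350},
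\]
which agrees with the value obtained from an urn in \cite{HJ}.

\appendix
\section{Appendix}

We record the arithmetic used in Section~\ref{constants}. Since
$h^2w=w^3+2w^2z^3+wz^6$, formula \eqref{beta} gives
\begin{equation}\label{small}
\int\bigl(h^2w(2z+3z^2)+w^3\bigr)
=\tfrac1{10}+\tfrac1{20}+\tfrac4{105}+\tfrac1{28}+\tfrac1{36}+\tfrac1{30}
+\tfrac14=\tfrac{337}{630}.
\end{equation}
The coefficients of $q$ are $q_k=3[w^k]h^2-(3+\frac23k)[w^k]p$, where
$h=1-2w+3w^2-w^3$. Both $h^2$ and $p$ have constant term $1$, so $q_0=0$. The
last column of the table gives the terms of \eqref{final} over the common
denominator
\[
d=2^4\cdot3^3\cdot5^4\cdot7^2\cdot11^2\cdot13^2\cdot17\cdot19
=2\cdot43692253605000.
\]
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|rrr|c|r}
k&[w^k]h^2&[w^k]p&q_k&P_k&8d\,q_kP_k/(5k(k+5))\\ \hline
1& -4& -6&  10&7/165       & 9\,885\,924\,048\,000\\
2& 10& 21& -61&73/4620     &-9\,625\,806\,075\,600\\
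3&-14&-48& 198&83/10920    & 8\,767\,258\,800\,300\\
4& 13& 75&-386&23/5460     &-6\,315\,015\,506\,800\\
5& -6&-84& 514&307/120120  & 3\,673\,420\,038\,288\\
6&  1& 66&-459&397/240240  &-1\,606\,824\,191\,700\\
7&  0&-33& 253&4577/4084080&    471\,935\,156\,550\\
8&  0&  9& -75&1381/1750320&    -79\,553\,368\,125\\
9&  0& -1&   9&1481/2586584&      5\,718\,141\,000\\ \hline
\multicolumn{5}{r|}{\text{sum}}&5\,177\,057\,041\,913
\end{array}
\]
Furthermore,
\[
\mu^2+\frac{179}{1050}\mu=\frac{10051}{490000}
=\frac{1\,792\,452\,412\,179}{d}.
\]
Subtracting, we get $d\sigma^2=3\,384\,604\,629\,734=2\cdot1692302314867$, as
stated in \eqref{final}.

\end{document}
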